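\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\title{\bf A converse of Eisenstein's theorem for isomonodromy equations of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\mathfrak p}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dlog}{d\log}

\begin{document}
\maketitle

\begin{abstract}
Lam and Litt conjecture that a solution of an algebraic differential equation is algebraic as soon as each large prime $p$ stays out of the denominators of its first $\omega(p)$ Taylor coefficients, where $\omega(p)/p\to\infty$. We prove this for the isomonodromy equations of rank one logarithmic connections, for every family of varieties and at every initial condition. This covers the horizontal sections of the universal vectorial extension of any abelian scheme, and in particular Picard's solutions of the sixth Painlev\'e equation.
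\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

Let $y=\sum c_n(t-t_0)^n$ be a power series with rational coefficients. If $y$ is algebraic, Eisenstein's theorem says that only finitely many primes divide the denominators of the $c_n$. In particular, $y$ satisfies:

\medskip\noindent
$({\bf HI})$: there is a function $\omega$ on the primes, with $\omega(p)/p\to\infty$, such that $c_0,\dots,c_{\omega(p)}$ are $p$-integral for all large $p$.

\medskip
Lam and Litt \cite{LL} conjecture the converse when $y$ solves an algebraic differential equation, linear or not, with a non-singular initial condition. Their conjecture contains the Grothendieck--Katz $p$-curvature conjecture. It goes further, because its hypothesis bears on one solution rather than on the whole equation.

The cases established in \cite{LL} mostly concern special initial conditions: cycle classes for Picard--Fuchs equations, and Picard--Fuchs connections for the non-linear equations of isomonodromy. Ren \cite{Ren} treats the Hodge line of a family of K3 surfaces. In rank one, Picard--Fuchs connections have finite monodromy, so the isomonodromy theorem of \cite{LL} does not reach any initial condition of infinite order.

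We settle the conjecture for all isomonodromy equations of rank one, with no restriction on the initial condition, and in a quantitative form. The {\it lower} and {\it upper density} of a set $\cP$ of primes will mean the lower and upper limit of
$$\frac1{\log x}\sum_{p\in\cP,\ p\le x}\frac{\log p}{p}\qquad(x\to\infty).$$
The set of all primes has density $1$. The simplest instance of our results concerns Picard's case of the sixth Painlev\'e equation,
\begin{equation}\label{PVI}
y''=\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-t}\Big)y'^2-\Big(\frac1t+\frac1{t-1}+\frac1{y-t}\Big)y'+\frac{y(y-1)}{2t(t-1)(y-t)}.
\end{equation}

\begin{Corollary}\label{picard}
Let $t_0,c_0,c_1\in\Q$, with $t_0\ne0,1$ and $c_0\neq0,1,t_0$, and let $y=\sum c_n(t-t_0)^n$ be the corresponding solution of (\ref{PVI}). If $y$ is transcendental, the set of primes $p$ dividing the denominator of one of $c_0,\dots,c_{2p}$ has lower density at least $1/4$. In particular, $y$ is algebraic if and only if it satisfies $({\bf HI})$.
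\end{Corollary}

We now describe the general setting. Let $S$ be a smooth connected quasi-projective variety over $\C$, let $f:\bar X\to S$ be smooth and projective with connected fibres, and let $D\subset\bar X$ be a relative simple normal crossings divisor, possibly empty. Put $X=\bar X\setminus D$. Let $M\to S$ be the moduli space of line bundles on the fibres of $f$, equipped with an integrable connection with logarithmic poles along $D$. It carries the {\it isomonodromy foliation}, an algebraic foliation whose leaves are the local sections with constant monodromy. When $D=\emptyset$, the identity component of $M$ is the universal vectorial extension of ${\rm Pic}^0(\bar X/S)$, and every abelian scheme over $S$ arises in this way.

Fix $s\in S(\C)$ and $y_0\in M_s(\C)$. We write
$$\chi\in\T:={\rm Hom}(H_1(X_s,\Z),\C^*)$$
for the monodromy of $y_0$. The group $\Gamma=\pi_1(S(\C),s)$ acts on $\T$. We set
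$$q=\dim H^0(\bar X_s,\Omega^1(\log D_s)).$$
Choose algebraic local coordinates $t=(t_1,\dots,t_m)$ on $S$, centred at $s$, and complete them to algebraic local coordinates $(t,u)$ on $M$ at $y_0$. The leaf through $y_0$ is given by a tuple of power series $u=y(t)$. For a subring $R$ of $\C$, put $R_{(p)}=R\otimes\Z_{(p)}$. Our main technical result is the following.

\begin{Theorem}\label{density}
Assume that the $\Gamma$-orbit of $\chi$ is infinite, and let $R\subset\C$ be a finitely generated ring. Then there is a constant $C$ such that the set of primes $p$ for which some coefficient of $y(t)$ of degree less than $Cp$ lies outside $R_{(p)}$ has lower density at least $1/(2q+2)$.
\end{Theorem}

It yields our main result, which is Conjecture 2.3.1 of \cite{LL} for this foliation.

\begin{Theorem}\label{main}
For every point $y_0$ of $M(\C)$, the following conditions are equivalent.

\medskip
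i) The series $y(t)$ are algebraic over $\C(t)$.

ii) Their coefficients lie in a finitely generated subring of $\C$.

iii) There are a finitely generated ring $R\subset\C$ and a function $\omega$, with $\omega(p)/p\to\infty$, such that for all large $p$ their coefficients of degree at most $\omega(p)$ lie in $R_{(p)}$.

iv) The $\Gamma$-orbit of $\chi$ is finite.
\end{Theorem}

\begin{Remark}
No assumption is made on the Kodaira--Spencer map, on the monodromy of the family, on the residues of $y_0$, or on the field of definition. On the other hand, the proof depends on the group structure available in rank one, and we make no claim in higher rank.
\end{Remark}

\subsection{Organisation of the proofs}

The proof of Theorem \ref{density} turns on one subspace $U$ of $H^0(\bar X_s,\Omega^1(\log D_s))$, formed by the classes whose parallel transport stays in the Hodge bundle. There are three steps.

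First, if the leaf is $p$-integral to order $Cp$, then the $p$-curvature of the connection $y_0$ lies in the reduction of $U$. The relation between $p$-curvature and the Kodaira--Spencer map goes back to Katz \cite{Katz72}, and is central in \cite{LL}. We need to reach $U$, which can be smaller than the kernel of that map, and we do so by working modulo $p^2$.

Second, this partial vanishing of the $p$-curvature forces $y_0$ to be of finite order along a large subgroup of the Albanese variety of $X_s$. When $U=0$ and almost all primes are available, this is the rank one case of Grothendieck's conjecture, due to the Chudnovskys \cite{CC} and Andr\'e \cite{Andre}; see also Bost \cite{Bost}. But $U$ can be non-zero even for a simple non-constant abelian variety, as an example of Andr\'e recorded in \cite{BP}, \S3.1, shows. We therefore prove a criterion, Proposition \ref{power}, which uses the $p$-curvature in only one direction.

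Third, Hodge theory shows that $\Gamma$ has finite orbits on the cohomology of the remaining quotient.

Section 2 describes the foliation and the space $U$. The first step is carried out in Section 3. Section 4 contains the tools for the other two, and Section 5 assembles them. A multiplicity estimate of a standard kind is proved in the Appendix. We end this introduction by deriving the other two statements above.

\medskip\noindent
{\it Theorem \ref{density} $\Rightarrow$ Theorem \ref{main}}

\medskip
The implication i) $\Rightarrow$ ii) is Eisenstein's theorem, and ii) $\Rightarrow$ iii) is clear. Under iii), for any given $C$, the set of primes in Theorem \ref{density} is finite, so iv) holds. Finally, iv) $\Rightarrow$ i) is Lemma \ref{RH} below.

\medskip\noindent
{\it Proof of Corollary \ref{picard}}

\medskip
Take for $\bar X$ the Legendre family $Y^2=x(x-1)(x-t)$, with $D=\emptyset$, so that $q=1$. The identity component of $M$ is its universal vectorial extension. The leaves are the exponentials of the horizontal sections of the Gauss--Manin connection (\cite{BP}, Proposition G.1 and Corollary H.5). They therefore project to the points whose elliptic logarithm is a constant linear combination of the periods. By the classical result of Picard and Fuchs (see \cite{Mazzocco}), the $x$-coordinates of these points solve (\ref{PVI}).

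Let $\partial_M$ be the lift of $d/dt$ tangent to the leaves, and fix a point of the fibre at $t_0$ with $x=c_0$. On the line of $M$ above this point, the function $\partial_Mx$ is affine. Its linear part is the Kodaira--Spencer map followed by $dx$ (\cite{BP}, Corollary G.4). Both are non-zero, since the point is not $2$-torsion. So there is an algebraic point $y_0$ of $M$ at which $(t,x,\partial_Mx)=(t_0,c_0,c_1)$, and these three functions are local coordinates there. In these coordinates the leaf is $(y,y')$.

If $y$ is transcendental, $\chi$ has infinite orbit by Lemma \ref{RH}. If $c_0,\dots,c_{2p}$ are $p$-integral, so are the coefficients of $(y,y')$ of degree less than $2p$. The corollary now follows from Proposition \ref{numberfield}, the explicit form of Theorem \ref{density} over a curve, in which we may take $k=2$. \qed

\section{Differential algebraic preliminaries}

We may replace $S$ by a connected \'etale neighbourhood of $s$. This replaces the image of $\Gamma$ by a subgroup of finite index, and affects none of our statements. So we assume that $X\to S$ has a section, along which all line bundles are rigidified, and that the components of $D$ have connected fibres.

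\subsection{The isomonodromy foliation}

The space $M$ is a smooth commutative group scheme over $S$, locally of finite type, and $\bar X\times_SM$ carries a universal line bundle with a relative logarithmic connection. We refer to \cite{MM}, \cite{Simpson} and \cite{LL} for the algebraic construction of the foliation. We use it in the following form.

\begin{Fact}\label{universal}
Assume that $S$ is a curve with coordinate $t$. The foliation is generated by an algebraic vector field $\partial_M$ on $M$ lifting $d/dt$. The relative connection of the universal line bundle extends to an algebraic integrable connection along the pairs formed by a logarithmic vector field on $\bar X$ and a multiple of $\partial_M$ with the same image in $S$.
\end{Fact}

Pulling back by a horizontal section of $M$ thus gives an integrable logarithmic connection in all directions, including that of the base.

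\subsection{Finite orbits}

Let $H^{\rm fin}\subset H^1(X_s,\Q)$ be the subspace of vectors with finite $\Gamma$-orbit. Let $\T_0=\exp(H^{\rm fin}\otimes\C)$ be the corresponding subtorus of $\T$.

\begin{Lemma}\label{orbit}
A character has finite $\Gamma$-orbit if and only if its image in $\T/\T_0$ has finite order.
\end{Lemma}

\begin{proof}
Let $\Gamma'$ have finite index in $\Gamma$. Its fixed points form an algebraic subgroup of $\T$ whose identity component lies in $\T_0$. So each of them has a power in $\T_0$. Conversely, some subgroup of finite index fixes $\T_0$ pointwise. If $\chi^e\in\T_0$, this subgroup permutes the finitely many $e$-th roots of $\chi^e$.
\end{proof}

\begin{Lemma}\label{RH}
If $\chi$ has finite orbit, the leaf through $y_0$ is algebraic.
\end{Lemma}

\begin{proof}
After a finite \'etale cover of $S$, the character $\chi$ is invariant. It then extends to $\pi_1(X)=\pi_1(X_s)\rtimes\Gamma$. By the Riemann--Hilbert correspondence \cite{DeligneED}, the extension is the monodromy of an algebraic line bundle on $\bar X$ with an integrable logarithmic connection. Twisting by components of $D$, we can give it the same residues as $y_0$. A rank one logarithmic connection on $\bar X_s$ is determined by its monodromy and its residues. So we obtain an algebraic horizontal section of $M$ through $y_0$.
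\end{proof}

\subsection{The flat part of the Hodge bundle}\label{flat}

Let $\cH=R^1f_*\Omega^\bullet_{\bar X/S}(\log D)$, with its Gauss--Manin connection $\nabla$, and let $\cF=f_*\Omega^1_{\bar X/S}(\log D)$. All the relative logarithmic Hodge and de Rham cohomology sheaves are locally free, and $\cF$ is a subbundle of $\cH$. Its fibre $\cF_s$ is the step $F^1$ of the mixed Hodge structure on $H^1(X_s)$; see \cite{DeligneH} and \cite{Katz72}.

Let $U\subset\cF_s$ be the space of values at $s$ of the local horizontal sections of $\cH$ which lie in $\cF$. By analytic continuation, $U$ is stable under $\Gamma$.

Suppose that $S$ is a curve, with a coordinate $t$ vanishing at $s$. For $k\ge1$, let
$$\rho_k:\cH_s\longrightarrow(\cH/\cF)\otimes\C[t]/(t^k)$$
send a vector to the class of the formal horizontal section through it. The kernels of the $\rho_k$ decrease, and their intersection is $U$. We fix an integer $k\ge 1$ such that
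\begin{equation}\label{defk}
U=\ker\rho_k.
\end{equation}
In particular, $U$ is defined over any field of definition of the family and of $s$. If the Kodaira--Spencer map $\cF_s\to\cH_s/\cF_s$ is injective, then $U=0$ and we can take $k=2$.

\section{The $p$-curvature of the initial condition}

In this section, $S$ is a curve, $t$ vanishes only at $s$, and all the data are defined over a number field $K$. We spread them out over a ring $\mathcal O_K[1/N_0]$, together with a neighbourhood of $y_0$ in $M$ and the objects of Fact \ref{universal}. We choose $N_0$ so that the cohomology sheaves of \S\ref{flat} remain locally free and commute with base change, and so that $(t,u)$ remain \'etale coordinates along $y_0$.

A finite set of primes will be discarded without comment. In particular, $p$ is unramified in $K$ and $p>k$. For a prime $\p$ above $p$, we write $O$ for the completion of $\mathcal O_K$ at $\p$. Its maximal ideal is $pO$.

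\subsection{A truncated Cartier operator}

Let $\Omega^\bullet$ be the de Rham complex of the total space $\bar X$ over $O$, with logarithmic poles along $D+\bar X_s$. Since $dt/t$ is allowed, each $t^j\Omega^\bullet$ is a subcomplex. The inverse Cartier operator (\cite{Katz70}, \S7, and \cite{Katz72}) sends $h\,\dlog g$ to the class of $h^p\dlog g$. It induces a map of sheaves
\begin{equation}\label{cartier}
\cC^{-1}:\Omega^1/(p,t^k)\longrightarrow\underline H^1\big(\Omega^\bullet/(p,t^{kp})\big).
\end{equation}
The next lemma is a truncated logarithmic form of a well-known property of closed forms which lift modulo $p^2$; compare \cite{Illusie}, Chapter 0, \S2.

\begin{Lemma}\label{closed}
The map (\ref{cartier}) is an isomorphism. Let $\cC$ be its inverse. If $a$ is a closed local section of $\Omega^1/(p^2,t^{kp})$, then $\cC(a\bmod p)$ is closed in $\Omega^\bullet/(p,t^k)$.
\end{Lemma}

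\begin{proof}
Work on a small affine open set, with ring $B$ over $O/p^2$. Choose \'etale coordinates $x_1=t,x_2,\dots,x_d$, each of which is a unit or an equation of a boundary component, such that the $\dlog x_j$ form a basis of $\Omega^1$. Put $\theta_j=x_j\partial/\partial x_j$. Let $\phi$ be the lift of Frobenius with $\phi(x_j)=x_j^p$. It is injective, and
$$B=\bigoplus_e x^e\phi(B),\qquad t^{kp}B=\bigoplus_e x^e\phi(t^kB),\qquad \theta_j\big(x^e\phi(h)\big)=x^e\phi(e_jh+p\,\theta_jh),$$
where $e$ runs through $\{0,\dots,p-1\}^d$. So the truncated complex is a direct sum indexed by $e$.

Reduce modulo $p$. If $e_j\ne0$, the Lie derivative along $\theta_j$ acts on the $e$-th summand by the unit $e_j$, so this summand is acyclic. On the summand $e=0$ the differential vanishes. This proves the first assertion. It also gives the formula
$$\cC\Big(\sum_j h_j\,\dlog x_j\Big)=\sum_j h_{j,0}\,\dlog x_j,\qquad\text{where }h_j=\sum_e x^e\phi(h_{j,e}).$$

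Now assume that $\sum h_j\dlog x_j$ is closed modulo $(p^2,t^{kp})$. The component $e=0$ of the relation $\theta_ih_j-\theta_jh_i\in t^{kp}B$ reads
$$p\,(\theta_ih_{j,0}-\theta_jh_{i,0})\in t^kB.$$
Since $B/t^kB$ is flat over $O/p^2$, we get $\theta_ih_{j,0}-\theta_jh_{i,0}\in(p,t^k)$, as required.
\end{proof}

The formula also shows that $\cC$ commutes with passing to relative forms and restricting to $t=0$.

\subsection{Integral leaves and the space $U$}

Trivialize the line bundle of $y_0$ on an affine open cover of $\bar X_s$, and let $a_i$ be the connection forms. They are closed, and their differences are logarithmic differentials of units, which $\cC$ fixes. So the forms
$$\psi_\p=a_i-\cC a_i\pmod\p$$
glue to an element of the reduction of $\cF_s$. This element does not depend on the trivializations. Up to a Frobenius twist, it is the $p$-curvature of $y_0$.

\begin{Proposition}\label{inU}
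Assume that the coefficients of $y(t)$ of degree less than $kp$ are $\p$-integral. Then $\psi_\p$ lies in the reduction of $U$ modulo $\p$.
\end{Proposition}

\begin{proof}
Since $(t,u)$ are \'etale coordinates, the leaf defines a point $y$ of the model of $M$ with values in $O[t]/(t^{kp})$. For a function $h$ on this model, we have
$$t\frac d{dt}(y^*h)=y^*(t\,\partial_Mh).$$
Indeed, this holds after inverting $p$, and $O[t]/(t^{kp})$ has no torsion.

We can therefore pull back the connection of Fact \ref{universal} by $y$. On an open cover of $\bar X\otimes O[t]/(t^{kp})$, we obtain units $g_{ij}$ and sections $\tilde a_i$ of $\Omega^1/(t^{kp})$ such that
$$d\tilde a_i=0,\qquad\tilde a_j-\tilde a_i=\dlog g_{ij}.$$
Their relative parts at $t=0$ are connection forms of $y_0$. The forms $\tilde a_i-\cC\tilde a_i$ glue to a global section $\Psi$ of $\Omega^1/(p,t^k)$, and $\Psi$ is closed by Lemma \ref{closed}.

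Let $v\in\cF/(p,t^k)$ be the relative part of $\Psi$, so that $v(0)=\psi_\p$. The operator $t\nabla_{d/dt}$ on $\cH/(p,t^k)$ is the connecting map of the reduction modulo $(p,t^k)$ of
$$0\longrightarrow\frac{dt}t\wedge\Omega^{\bullet-1}_{\bar X/S}(\log D)\longrightarrow\Omega^\bullet\longrightarrow\Omega^\bullet_{\bar X/S}(\log D)\longrightarrow0 .$$
As $v$ lifts to the global closed form $\Psi$, we have $t\nabla_{d/dt}v=0$.

Since $p>k$, this equation determines $v$ from $v(0)$ by the same recursion as in characteristic zero. As $v$ lies in $\cF$, its value $\psi_\p$ is killed by the reduction of $\rho_k$. For almost all $\p$, the kernel of this reduction is the reduction of $\ker\rho_k=U$.
\end{proof}

\section{Further ingredients}

\subsection{The $p$-th power of a single invariant vector field}

Let $G$ be a connected commutative algebraic group over a number field $K$. For $\xi\in\Lie G$ and almost all $\p$, the $p$-th iterate of the reduction of $\xi$ is again an invariant derivation, written $\xi^{[p]}$.

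Bost proved that a Lie subalgebra which is stable under this operation for almost all $\p$ is algebraic (\cite{Bost}, Theorem 2.3). In our situation, only some vectors of the subalgebra are known to have their $p$-th powers in it. The following variant handles this. Its proof combines the divisibility argument of \cite{CC} with the use of one distinguished direction, as in Baker's method (compare \cite{PW}). Algebraicity criteria which allow a small density of exceptional primes were given by Herblot \cite{Herblot} and Tang \cite{Tang}.

\begin{Proposition}\label{power}
Let $n=\dim G$, let $\lambda$ be a non-zero linear form on $\Lie G$, and let $\xi\in\ker\lambda$. Let $G_0$ be the largest connected algebraic subgroup of $G$ with $\Lie G_0\subset\ker\lambda$. Assume that there is a set $\cP$ of primes, of upper density greater than $1-1/(2n)$, such that
$$\lambda(\xi^{[p]})=0\quad\text{modulo every }\p\text{ above every }p\in\cP.$$
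Then $\xi\in\Lie G_0$.
\end{Proposition}

\begin{proof}
The hypotheses pass to $G/G_0$. So we assume that $G_0=0$ and $\xi\neq0$, and look for a contradiction. Then $n\ge2$. Choose a basis $\partial_1=\xi,\partial_2,\dots,\partial_{n-1}$ of $\ker\lambda$. These derivations commute.

We use Serre's projective embedding of $G$ \cite{Serre}, with $X_0(0)\neq0$. It has two standard properties. First, the invariant derivations preserve the $K$-algebra generated by the functions $x_i=X_i/X_0$. Second, at each complex embedding of $K$, the exponential map of $G$ is given by entire functions $\Theta_i$, with $\Theta_0(0)\ne0$ and $\log|\Theta_i(z)|\le c(1+|z|^2)$. By the first property, if $\mu$ is a monomial of degree at most $L$ in the $x_i$, then $\partial^\alpha\mu(0)$ has denominator dividing $c_1^{L+|\alpha|}$, and its conjugates are at most $c_2^{L+|\alpha|}(L+|\alpha|)^{|\alpha|}$ in absolute value.

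Write $1-\beta$ for the upper density of $\cP$, so that $\beta<1/(2n)$. Fix $0<\varepsilon<1/(2n)$. Let $T$ tend to infinity through integers such that
$$\sum_{p\in\cP,\ p\le T}\frac{\log p}p\ge(1-\beta-\varepsilon)\log T,$$
and put
$$L=\lceil T^{1-1/n+\varepsilon}\rceil,\qquad\kappa=\lceil T^{(n+1)\varepsilon}\rceil .$$
Implied constants do not depend on $T$. We give $\alpha\in\N^{n-1}$ the weight
$$w(\alpha)=\alpha_1+\kappa(\alpha_2+\dots+\alpha_{n-1}).$$

\medskip\noindent
{\it The auxiliary function.} There are $\gg L^n$ monomials of degree at most $L$ which are linearly independent on $G$. We look for a non-zero combination $\Phi$ of them, with coefficients in $\mathcal O_K$, such that
$$\partial^\alpha\Phi(0)=0\qquad(|\alpha|<T).$$
These are at most $T^{n-1}$ linear equations, of logarithmic height $O(T\log T)$. By Siegel's lemma, there is a solution whose coefficients have logarithmic size $O(T^{1-n\varepsilon}\log T)$, hence $O(T)$.

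Apply Lemma \ref{zero} of the Appendix with $N=\varepsilon\kappa T$. Its two alternatives read $T\ll L$ and $\kappa T^{n-1}\ll L^n$, and both fail for large $T$. So some $\alpha$ of weight at most $\varepsilon\kappa T$ satisfies
$$\gamma:=\partial^\alpha\Phi(0)\ne0 .$$
Choose such an $\alpha$ of minimal weight, and write $\alpha=(\ell,\tau)$, with $\ell=\alpha_1$. Since $|\alpha|\ge T$, we have
\begin{equation}\label{range}
|\tau|\le\varepsilon T,\qquad T/2\le\ell\le\kappa T .
\end{equation}

\medskip\noindent
{\it The finite places.} Let $p\in\cP$, with $p>\kappa$, and let $\p$ lie above $p$. For large $T$, the prime $\p$ is unramified, and $G$ has a smooth model at $\p$. Let $B$ be the local ring of this model at the origin of the special fibre. It contains $\Phi$ and is stable under the $\partial_j$. By hypothesis, there is a $\p$-integral linear combination $\eta$ of the $\partial_j$ such that $(\xi^p-\eta)B\subset pB$.

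Write $\ell=pb+r$, with $0\le r<p$. Then
$$(\xi^p-\eta)^b\,\partial^{(r,\tau)}\Phi\in p^bB .$$
Expand the operator. One term is $\partial^\alpha$. In every other term, at least one factor $\xi^p$, of weight $p$, has been replaced by some $\partial_j$, of weight at most $\kappa<p$. By minimality, these terms vanish at the origin. So $p^{\lfloor\ell/p\rfloor}$ divides $\gamma$ at $\p$.

Moreover, $\gamma$ has denominator dividing $c_1^{L+|\alpha|}$. By Mertens' estimate and (\ref{range}),
\begin{equation}\label{lower}
\frac{\log|N_{K/\Q}\gamma|}{[K:\Q]}\ge\sum_{p\in\cP,\ \kappa<p\le T}\Big\lfloor\frac\ell p\Big\rfloor\log p-O(\ell)\ge\big(1-\beta-(n+2)\varepsilon\big)\,\ell\log T-O(\ell).
\end{equation}

\medskip\noindent
{\it The infinite places.} Fix a complex embedding, and restrict the entire function $\Theta_0^L\cdot(\Phi\circ\exp)$ to $\ker\lambda$, with coordinates $z_j$ dual to the $\partial_j$. By Leibniz's rule and the minimality of $\alpha$, its $\alpha$-th derivative at $0$ is $\Theta_0(0)^L\gamma$. On the polydisc
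$$|z_1|\le(\ell/L)^{1/2},\qquad|z_j|\le1\quad(j\ge2),$$
this function is bounded by $\exp O(\ell)$. Cauchy's inequality and (\ref{range}) give
\begin{equation}\label{upper}
\begin{split}
\log|\gamma|&\le\ell\log\ell+|\tau|\log T-\frac\ell2\log\frac\ell L+O(\ell)\\
&\le\Big(1-\frac1{2n}+(n+4)\varepsilon\Big)\ell\log T+O(\ell).
\end{split}
\end{equation}

Comparing (\ref{lower}) with (\ref{upper}) as $T\to\infty$, we obtain $\beta\ge1/(2n)-(2n+6)\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\subsection{Passing to the Albanese variety}

Let $\iota:X_s\to J$ be the generalized Albanese map. Thus $J$ is a semiabelian variety of dimension $q$, and $H_1(J,\Z)$ is the quotient of $H_1(X_s,\Z)$ by its torsion. The map $\iota^*$ is an isomorphism of mixed Hodge structures on $H^1$. It identifies the invariant forms on $J$ with $\cF_s$, so that $\Lie J$ is dual to $\cF_s$.

Let $G$ be an extension of $J$ by $\G_m$, and let $\lambda$ be an invariant form on $G$ which restricts to $dz/z$ on $\G_m$. Then $\lambda$ is an integrable connection on the $\G_m$-torsor $G\to J$.

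\begin{Lemma}\label{albanese}
Assume that $\bar X_s$, $D_s$ and $y_0$ are defined over a number field. After a finite extension of this field, there are an integer $e\ge1$ and a pair $(G,\lambda)$ as above such that $\iota^*(G,\lambda)$ is isomorphic to the $e$-th tensor power of $y_0$ on $X_s$.
\end{Lemma}

\begin{proof}
Choose $e$ so that $\chi^e$ factors through $H_1(J,\Z)$. We have $H^1(J,\C)=F^1+H^1(A,\C)$, where $A$ is the abelian quotient of $J$. The characters in $\exp F^1$ are realized on the trivial extension, by adding an invariant form of $J$ to $dz/z$. Those in $\exp H^1(A,\C)$ are realized by pull-back from $A$, since a flat line bundle on $A$ is an extension by $\G_m$ with an invariant connection \cite{MM}. Taking a Baer sum, we find a pair $(G,\lambda)$ over $\C$ with monodromy $\chi^e$.

Its pull-back to $X_s$ has regular singularities. By \cite{DeligneED}, it is isomorphic to the $e$-th tensor power of $y_0$. The pair and the isomorphism are defined over a finitely generated $\overline\Q$-algebra, and we specialize them to $\overline\Q$.
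\end{proof}

\subsection{Hodge substructures and the space $U$}

\begin{Lemma}\label{hodge}
Let $V\subset H^1(X_s,\Q)$ be a mixed Hodge substructure such that $F^1V_\C\subset U$. Then $V\subset H^{\rm fin}$.
\end{Lemma}

\begin{proof}
Let $W=H^1(\bar X_s,\C)$ be the part of weight one. The quotient $H^1(X_s,\C)/W$ is detected by residues along the components of $D$, so $\Gamma$ acts trivially on it. Put $U_1=U\cap W$. The spaces $U_1$, $\overline{U_1}$ and $U\cap\overline U$ are stable under $\Gamma$.

The space $U_1$ is of type $(1,0)$. So the polarization of $W$ gives an invariant definite hermitian form on it, and $\Gamma$ has bounded orbits on $U_1$ and on $\overline{U_1}$. The space $U\cap\overline U$ meets $W$ in $U_1\cap\overline{U_1}=0$, so $\Gamma$ acts trivially on it.

The Hodge types of $V$ are among $(1,0)$, $(0,1)$ and $(1,1)$. Therefore
$$V_\C=(F^1V_\C\cap W)\oplus\overline{(F^1V_\C\cap W)}\oplus\big(F^1V_\C\cap\overline{F^1V_\C}\big)\ \subset\ U_1\oplus\overline{U_1}\oplus(U\cap\overline U).$$
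The orbit of an integral vector of $V$ is thus a bounded subset of the lattice $H^1(X_s,\Z)$, and is finite.
\end{proof}

Note that $V$ is not assumed to be stable under $\Gamma$. This matters, because the subgroup of $J$ which we construct below is at first defined only on the fibre at $s$.

\section{Proof of the main theorem}

\subsection{A curve over a number field}

\begin{Proposition}\label{numberfield}
Assume that $S$ is a curve and that all the data are defined over a number field $K$. Let $k$ satisfy (\ref{defk}). Let $\cP$ be the set of primes $p$ such that the coefficients of $y(t)$ of degree less than $kp$ are integral at all $\p$ above $p$. If $\cP$ has upper density greater than $1-1/(2q+2)$, then $\chi$ has finite orbit.
\end{Proposition}

\begin{proof}
Enlarge $K$, and take $e$, $G$ and $\lambda$ from Lemma \ref{albanese}. The group $G$ has dimension $q+1$. The trivializations of $y_0$ give local lifts $\iota_i$ of $\iota$ to $G$, with $\iota_i^*\lambda=e\,a_i$.

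Reduce modulo a large prime $\p$. For an invariant vector field $\xi$ on $G$, the function $\lambda(\xi)$ is constant. So Cartier's formula
$$\langle\cC\lambda,\xi\rangle^p=\lambda(\xi^{[p]})-\xi^{p-1}\big(\lambda(\xi)\big)$$
gives
\begin{equation}\label{pairing}
\langle\lambda-\cC\lambda,\xi\rangle^p=\lambda(\xi)^p-\lambda(\xi^{[p]}).
\end{equation}
The right-hand side vanishes for $\xi=z\,\partial/\partial z$. Hence $\lambda-\cC\lambda$ is an invariant form on $J$. Its pull-back to $X_s$ is
$$\iota_i^*(\lambda-\cC\lambda)=e(a_i-\cC a_i)=e\,\psi_\p .$$

The projection $\Lie G\to\Lie J$ maps $\ker\lambda$ isomorphically onto $\Lie J$. Let $U^\perp\subset\Lie J$ be the annihilator of $U$, and let $\xi\in\ker\lambda$ lift a $K$-rational vector of $U^\perp$. For almost all $p\in\cP$ and all $\p$ above $p$, Proposition \ref{inU} shows that the left-hand side of (\ref{pairing}) vanishes. So $\lambda(\xi^{[p]})=0$. By Proposition \ref{power}, $\xi$ lies in $\Lie G_0$, where $G_0$ is the largest connected subgroup of $G$ tangent to $\ker\lambda$.

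Let $J_0$ be the image of $G_0$ in $J$. We have just shown that
$$U^\perp\subset\Lie J_0 .$$
Since $\lambda$ does not vanish on $\Lie\G_m$, the map $G_0\to J_0$ is an isogeny. So $G_0$ is a finite horizontal multisection of $(G,\lambda)$ over $J_0$, and $\chi^e$ has finite order on $H_1(J_0,\Z)$. A power of $\chi$ therefore factors through $H_1(J/J_0,\Z)$. In other words, it lies in $\exp V_\C$, where
$$V=H^1(J/J_0,\Q)\subset H^1(X_s,\Q).$$

The space $F^1V_\C$ consists of the invariant forms vanishing on $\Lie J_0$. It is therefore contained in $U$. By Lemma \ref{hodge}, $V\subset H^{\rm fin}$. So a power of $\chi$ lies in $\T_0$, and Lemma \ref{orbit} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{density}}

Assume that $\chi$ has infinite orbit. Enlarging $R$ shrinks the set of primes in the statement, so we may enlarge $R$ freely.

\medskip\noindent
{\it Reduction to a curve.} By the theorems of Bertini and Lefschetz, there is a smooth connected curve in $S$ through $s$ whose fundamental group maps onto $\Gamma$. The orbit of $\chi$ remains infinite on this curve. In terms of a local coordinate on it, the $t_i$ are algebraic power series without constant term. By Eisenstein's theorem, we may assume that their coefficients lie in $R$. Then $p$-integrality of the leaf to a given order implies $p$-integrality of its restriction to the same order. So we may assume that $S$ is a curve.

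\medskip\noindent
{\it Reduction to a number field.} Enlarge $R$ so that all the data have models over it, with $(t,u)$ \'etale along $y_0$. The coefficients of $y(t)$ then lie in $R\otimes\Q$, and their formation commutes with specialization in characteristic zero. Put $Z={\rm Spec}(R\otimes\Q)$. After inverting an element of $R$, we may assume that $Z$ is smooth, and that the pointed curves $(S_z,s_z)$ form a topologically locally trivial family over $Z(\C)$.

The inclusion $R\subset\C$ is a point $z_0$ of $Z(\C)$. Over a small ball around $z_0$, we can identify the groups $H_1(X_s,\Z)$ of the specializations, together with the action of $\Gamma$. The monodromy $\chi_z\in\T$ of the specialization of $y_0$ is holomorphic in $z$. Embed the diagonalizable group $\T/\T_0$ in a power of $\C^*$, and let $h(z)$ be the image of $\chi_z$. By Lemma \ref{orbit}, $h(z_0)$ has infinite order.

If $h$ is constant, $h(z)$ has infinite order throughout the ball. Otherwise, one coordinate of $h$ has absolute value different from $1$ on a non-empty open set. Algebraic points are dense in $Z(\C)$. So in both cases there is a point $z\in Z(\overline\Q)$ at which $\chi_z$ has infinite orbit.

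This point maps $R$ into a ring $\mathcal O_K[1/N_0]$. Let $k$ satisfy (\ref{defk}) for the specialized family, and put $C=k$. If $p\nmid N_0$ and the coefficients of $y(t)$ of degree less than $Cp$ lie in $R_{(p)}$, their specializations are integral at all $\p$ above $p$. By Proposition \ref{numberfield}, the primes with this property have upper density at most $1-1/(2q+2)$. The remaining primes have lower density at least $1/(2q+2)$, and Theorem \ref{density} is proved. \qed

\appendix

\section{Appendix: a weighted multiplicity estimate}

We keep the notation of the proof of Proposition \ref{power}. Thus $n=\dim G\ge2$, the $\partial_j$ form a basis of $\ker\lambda$, and no algebraic subgroup of positive dimension is tangent to $\ker\lambda$. The following is a one-point case of the multiplicity estimates of W\"ustholz \cite{Wustholz} and Philippon \cite{Philippon}. We give their argument, in order to keep track of the weights.

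\begin{Lemma}\label{zero}
There is a constant $c$ with the following property. Let $L,\kappa\ge1$ and $N>0$. Let $\Phi$ be a polynomial of degree at most $L$ in the $x_i$, not identically zero on $G$, such that $\partial^\alpha\Phi(0)=0$ whenever $w(\alpha)\le N$. Then
$$N\le c\,\kappa L\qquad\text{or}\qquad N^{n-1}\le c\,\kappa^{n-2}L^n .$$
\end{Lemma}

\begin{proof}
We work over $\overline K$. Near $(0,0)$, the group law is given by
$$x_i(g+g')=A_i(g,g')/A_0(g,g'),$$
where the $A_i$ are polynomials of some degree $c_0$ in the coordinates, and $A_0(0,0)\ne0$. Fix an affine neighbourhood $G'$ of $0$ on which the $x_i$ are regular and $A_0(\cdot,0)$ is invertible. For $0\le j\le n$, let $I_j$ be the ideal on $G'$ generated by the $\partial^\alpha\Phi$ with $w(\alpha)\le jN/n$.

Differentiate $A_0(g,g')^L\Phi(g+g')$ with respect to $g'$ at $g'=0$. The results are polynomials of degree at most $c_0L$ in the coordinates of $g$. By Leibniz's rule, they are related to the $\partial^\alpha\Phi$ by a triangular system with invertible diagonal. So each $I_j$ is generated by polynomials of degree at most $c_0L$.

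The zero sets of $I_0\subset\dots\subset I_n$ all contain $0$, and their dimensions at $0$ lie between $0$ and $n-1$. Hence, for some $j$, those of $I_j$ and $I_{j+1}$ have a common irreducible component $Y$ through $0$. Let $r$ be its codimension, let $(B,\mathfrak m)$ be the local ring of $G$ at its generic point, and let $\nu$ be the length of $B/I_jB$. B\'ezout's theorem, applied to $r$ general linear combinations of the generators of $I_j$, gives
\begin{equation}\label{bezout}
\nu\le(\deg G)\,(c_0L)^r.
\end{equation}

Suppose that the $\partial_i$, for $i$ in a set $E$, are linearly independent in the normal space of $Y$ at its generic point. Choose $h_i\in\mathfrak m$, for $i\in E$, with $\partial_ih_{i'}\equiv\delta_{ii'}$ modulo $\mathfrak m$. List the multi-indices $\alpha$ supported on $E$ with $w(\alpha)\le N/n$, in order of increasing $|\alpha|$. Impose the conditions $\partial^\alpha h\in\mathfrak m$ on $h\in B$ one after the other. This defines a decreasing chain of ideals. Each step is strict, as the monomial $\prod h_i^{\alpha_i}$ shows. All these ideals contain $I_j$, because $\partial^\alpha I_j\subset I_{j+1}\subset\mathfrak m$. Counting the multi-indices, we get
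\begin{equation}\label{length}
\nu\ge\prod_{i\in E}\frac N{n^2w_i},\qquad\text{where }w_1=1\text{ and }w_i=\kappa\text{ for }i\ge2 .
\end{equation}

If $Y=\{0\}$, then $r=n$ and we can take $E=\{1,\dots,n-1\}$. Now (\ref{bezout}) and (\ref{length}) give the second alternative.

If $\dim Y>0$, the invariant form $\lambda$ does not vanish identically on $Y$. Indeed, the algebraic subgroup generated by $Y$ is the image of a power of $Y$ under a map formed by sums and differences. If $\lambda$ vanished on $Y$, it would vanish on this subgroup, contrary to our assumption. So $\ker\lambda$ maps onto the generic normal space of $Y$, and we can take $E$ of cardinality $r$. Then (\ref{bezout}) and (\ref{length}) give the first alternative.
\end{proof}

\end{document}
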